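\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[margin=2.4cm]{geometry}
\usepackage{cite}
\newcommand{\Sr}{S_r}
\newcommand{\Sp}{S_p}
\newcommand{\ST}{S_T}
\newcommand{\Rc}{R_C}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Entropic exchange in confined atoms:\\ exact line shape and a proof of the overshoot for every confining radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A recent computation for the confined hydrogen atom (CHA), at one radius, found that the total Shannon entropy $\ST=\Sr+\Sp$ of a laser-dressed state exceeds that of both parent states at the $1s$--$2p$ resonance. The effect was ascribed to coherence. We prove a general form of this overshoot and show that it has a different cause. At any isolated one-photon or multiphoton resonance, the cycle-averaged entropies are those of an \emph{incoherent} mixture of the parents, up to an error of the order of the laser amplitude. This gives the weak-field line shape and a necessary and sufficient condition for an overshoot. We prove that the $1s$--$2p$ pair meets the condition whenever $r^2V'(r)$ is non-negative and non-decreasing. This covers the CHA at every radius, the particle in a spherical box (PISB) and power-law soft walls. The main new estimate is an upper bound on $\av{r^2}\av{p^2}$ that is uniform over this class. The condition fails for an explicit cage potential. Coherence \emph{lowers} the time-averaged entropy, by at most $1-\ln2$ in each space. A static-field hybrid of states of opposite parity has the same $\Sp$ as the laser-dressed state and a strictly smaller $\Sr$.
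\end{abstract}

\noindent\textbf{Keywords:} confined hydrogen atom; Shannon entropy; avoided crossings; Floquet states; Jensen--Shannon divergence; reverse uncertainty inequality

\section{Introduction}

\subsection{Entropic measures at avoided crossings}
Two levels that repel each other trade their wave functions, and with them their entropies. Gonz\'alez-F\'erez and Dehesa~\cite{GFD} proposed this exchange as an indicator of avoided crossings of hydrogen in parallel electric and magnetic fields. Park \emph{et al.}~\cite{Park} found numerically that the entropy of billiard eigenfunctions is exchanged and also peaks near the centre of a crossing.

\subsection{Confinement and external fields}
Sen~\cite{Sen} computed the field-free entropies of confined atoms. The closest work to ours is that of Prasad~\cite{Prasad}, who computed static-field maps for the CHA and the PISB, and Floquet states for the CHA, at the radius $\Rc=6$ (atomic units are used throughout). At laser amplitudes $E_0=0.01$ and $0.04$ the total entropy of the dressed $1s$ and $2p$ branches reached $7.346$ and $7.392$, against bare values $6.557$ and $7.012$. The excess was attributed to the interference term of an $sp$ hybrid. These data leave open whether the overshoot occurs at other radii and for other potentials, and how the instantaneous entropy compares with that of the averaged density.

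\subsection{Aim and organisation}
We settle these questions in the weak-field limit. Theorem~\ref{th:over} proves the $1s$--$2p$ overshoot of the limiting line shape for all radii and a wide class of potentials. Theorem~\ref{th:static} treats a static field. Theorem~\ref{th:laser} derives the line shape from the Schr\"odinger equation, with no truncation of the spatial basis, and gives the contribution of coherence in closed form. Theorem~\ref{th:cage} shows that some assumption on the potential is necessary.

Section~\ref{sec:meas} introduces the measures and Sec.~\ref{sec:models} the models. The theorems are proved in Sec.~\ref{sec:res}. Section~\ref{sec:comp} compares the two kinds of field, and Sec.~\ref{sec:concl} concludes. The work is analytic: every decimal is an elementary evaluation or is quoted from Ref.~\cite{Prasad}.

\section{Information-theoretic measures}
\label{sec:meas}
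Write $S[\rho]=-\int\rho\ln\rho$. A state with position density $\rho$ and momentum density $\gamma$ has $\Sr=S[\rho]$ and $\Sp=S[\gamma]$. In $D$ dimensions the Beckner--Bia{\l}ynicki-Birula--Mycielski (BBM) inequality~\cite{BBM} states
\begin{equation}
 \ST\ge D(1+\ln\pi).\label{eq:bbm}
\end{equation}
Gaussians maximize the entropy at fixed second moment, so for $D=3$
\begin{equation}
 \ST\le3(1+\ln\pi)+\tfrac32\ln\frac{4U}{9},\qquad U=\av{r^2}\av{p^2}.\label{eq:gauss}
\end{equation}
The same bound holds for the spherical averages of $\rho$ and $\gamma$.

\subsection*{The mixture curve}
For two orthonormal states $a,b$ and $0\le w\le1$, put $\rho_w=(1-w)\rho_a+w\rho_b$, define $\gamma_w$ likewise, and set
\begin{equation}
 \cS(w)=S[\rho_w]+S[\gamma_w]=(1-w)\ST(a)+w\ST(b)+J_r(w)+J_p(w).\label{eq:curve}
\end{equation}
Here $J_r=S[\rho_w]-(1-w)S[\rho_a]-wS[\rho_b]$ and its analogue $J_p$ are Jensen--Shannon divergences~\cite{Lin}. We say that the pair \emph{overshoots} if $\max_w\cS(w)>\max\{\ST(a),\ST(b)\}$.

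\begin{lemma}\label{lem:crit}
The pair overshoots if and only if both of the following (possibly infinite) numbers are positive:
\begin{equation}
 K_a=-\!\int\!\rho_b\ln\rho_a-\!\int\!\gamma_b\ln\gamma_a-\ST(a),\qquad
 K_b=-\!\int\!\rho_a\ln\rho_b-\!\int\!\gamma_a\ln\gamma_b-\ST(b).\label{eq:K}
\end{equation}
If $K_b<0$, then $\cS$ is strictly increasing.
\end{lemma}
\begin{proof}
The function $-x\ln x$ is concave, so $\cS$ is concave. Monotone convergence of the difference quotients gives $\cS'(0)=K_a$ and $\cS'(1)=-K_b$. Both claims follow.
\end{proof}

\subsection*{Continuity of the entropies}
Let $\|f\|_*^2=\|f\|^2+\|\nabla f\|^2+\|rf\|^2$, with $L^2(\mathbb R^3)$ norms on the right. We allow $f$ to take values in a Hilbert space, so that $|f|^2$ can be a sum over harmonics.

\begin{lemma}\label{lem:cont}
If $\|f\|_*,\|g\|_*\le M$ and $M\ge1$, then $|\Sr(f)-\Sr(g)|\le CM^2\|f-g\|$ with an absolute constant $C$. The same holds for $\Sp$.
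\end{lemma}
\begin{proof}
The derivative of $x^2\ln x^2$ is bounded in modulus by $C(x^{3/4}+x^2)$. With $h=|f|+|g|$, the entropy difference is therefore at most $C\|f-g\|(\|h^{3/4}\|+\|h^2\|)$. Since $(1+r^2)^{-3}$ is integrable, H\"older's inequality gives $\int h^{3/2}\le C[\int(1+r^2)h^2]^{3/4}$. Sobolev's inequality gives $\|h^2\|\le CM^2$. For $\Sp$, note that the Fourier transform preserves $\|\cdot\|$ and $\|\cdot\|_*$.
\end{proof}

\section{Models and methods}
\label{sec:models}

\subsection{Confined systems}
Let $H_0=-\frac12\nabla^2+V(r)$ on the ball $r<\Rc\le\infty$, restricted to magnetic quantum number zero. The potential is continuous for $r>0$ and is $O(1/r)$ at the origin. For $\Rc<\infty$ we impose Dirichlet conditions and extend wave functions by zero. For $\Rc=\infty$ we require $V\ge cr^2$ at large $r$, with $c>0$. In both cases the spectrum is discrete and
\begin{equation}
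 \|f\|_*^2\le C\av{f,(H_0+C)f}.\label{eq:form}
\end{equation}
Eigenfunctions are taken real and of definite $l$. The labels $1s$ and $2p$ denote the lowest states with $l=0$ and $l=1$.

We say that $V$ belongs to the class $\mathcal V$ if it is also $C^1$ for $r>0$ and
\begin{equation}
 Q(r)=r^2V'(r)\quad\text{is non-negative and non-decreasing.}\label{eq:class}
\end{equation}
Thus the electron is attracted by an arbitrary spherical distribution of positive charge, and $Q(r)$ is the charge within radius $r$. The class contains the CHA, the PISB, extended nuclei and the confining potentials $-Z/r+cr^s$ with $Z,c\ge0$ and $s>0$.

\subsection{Time-dependent field: Floquet theory}
For $H(t)=H_0+E_0z\cos\omega t$ we use the Shirley--Sambe equations~\cite{Shirley}. With $\Psi(t)=e^{-i\varepsilon t}\sum_{|m|\le L}\phi_me^{-im\omega t}$ they read
\begin{equation}
 (H_0-m\omega-\varepsilon)\phi_m=-\tfrac12E_0z(\phi_{m-1}+\phi_{m+1}),\qquad|m|\le L,\label{eq:floq}
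\end{equation}
where $\phi_{\pm(L+1)}=0$ and $\sum_m\|\phi_m\|^2=1$. The error due to the cut-off $L$ is controlled in Theorem~\ref{th:laser}. As in Ref.~\cite{Prasad}, the entropies of a dressed state are those of the cycle-averaged densities $\bar\rho=\sum_m|\phi_m|^2$ and $\bar\gamma=\sum_m|\hat\phi_m|^2$.

Let $a,b$ be eigenstates with $E_b-E_a=n\omega_0>0$, $1\le n<L$, and relative parity $(-1)^n$. We work in the invariant sector where $\phi_m$ has parity $(-1)^m$ relative to $a$. The resonance is \emph{isolated} if, for $|m|\le L$, the number $E_a+m\omega_0$ is an eigenvalue of $H_0$ with that parity only for $m=0$ and $m=n$, and is then simple.

For the CHA the $1s$--$2p$ resonance is isolated for all but countably many radii. Indeed, $1s$ and $2p$ are the simple lowest levels of their parities, and $m<0$ gives energies below the spectrum. Each radial level is analytic in $\Rc$, by scaling and analytic perturbation theory~\cite{Kato}, and has a negative limit as $\Rc\to\infty$. For $m\ge2$, however, $E_a+m\omega_0\to-\frac12+\frac38m>0$. Each unwanted coincidence therefore occurs only at isolated radii.

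\section{Results}
\label{sec:res}

\subsection{Field-free states: the $1s$--$2p$ pair overshoots}

\begin{theorem}\label{th:over}
For every $V\in\mathcal V$ and every $\Rc$, the pair $a=1s$, $b=2p$ overshoots. More precisely, $K_a>0.028$ and $K_b>0.12$.
\end{theorem}

We first bound the two slopes in terms of Heisenberg products, and then bound these products from above.

\paragraph{Reduction to Heisenberg products.}

\begin{lemma}\label{lem:slopes}
For any $s$ state $a$ and any $p$ state $b=R_b(r)Y_{10}$ with finite second moments,
\begin{equation}
 K_a\ge2-\tfrac52\ln\frac{4U_a}{9},\qquad K_b\ge\tfrac83-\tfrac32\ln\frac{4U_b}{9}.\label{eq:slopes}
\end{equation}
\end{lemma}
\begin{proof}
Write $\rho_b=3\cos^2\!\theta\,\rho_b^\circ$ with $\rho_b^\circ$ spherical. The mean of $\ln(3\cos^2\theta)$ is $\ln3-2$ in the state $a$ and $\ln3-\frac23$ in the state $b$. By Gibbs' inequality,
\[
 -\int\rho_a\ln\rho_b-S[\rho_b]=\tfrac43-\int\rho_a\ln\rho_b^\circ-S[\rho_b^\circ]\ge\tfrac43+S[\rho_a]-S[\rho_b^\circ].
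\]
The momentum densities have the same angular factors and obey the same inequality. Add the two, apply \eqref{eq:bbm} to $a$, and apply \eqref{eq:gauss} to $\rho_b^\circ,\gamma_b^\circ$. This gives the bound on $K_b$.

For $K_a$ we lift $b$ to five dimensions; see Ref.~\cite{RSD} for related entropic bounds on Hankel transforms. Let $\sigma=8\pi^2/3$ be the area of the unit sphere in $\mathbb R^5$. The radial function $\sigma^{-1/2}R_b(r)/r$ is normalized on $\mathbb R^5$. Its Fourier transform is $\sigma^{-1/2}\tilde R_b(p)/p$, where
\[
 \tilde R_b(p)=p^{-1/2}\int_0^\infty r^{3/2}J_{3/2}(pr)R_b(r)\,\dd r
\]
is the radial momentum function of $b$. Regarded as radial functions on $\mathbb R^5$, $\rho_a$ and $\gamma_a$ have integrals $\frac{2\pi}3\av{r^2}_a$ and $\frac{2\pi}3\av{p^2}_a$. Gibbs' inequality on $\mathbb R^5$, followed by \eqref{eq:bbm} with $D=5$, gives
\[
 -\int\rho_b\ln\rho_a-\int\gamma_b\ln\gamma_a\ge5(1+\ln\pi)-\ln\frac{4\pi^2U_a}{9}.
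\]
Subtracting \eqref{eq:gauss} for $a$ completes the proof.
\end{proof}

\paragraph{A reverse uncertainty inequality.}

\begin{lemma}\label{lem:U}
For every $V\in\mathcal V$ and every $\Rc$, one has $U_{1s}<4.95$ and $U_{2p}<12.24$.
\end{lemma}
\begin{proof}
Let $l\in\{0,1\}$, $\lambda=l+1$ and $q=2(E-V)$. The reduced radial function $u>0$ satisfies $u''=[l(l+1)/r^2-q]u$, and $q$ is non-increasing. Write $u=r^\lambda\varphi$ and $\kappa=-\varphi'/\varphi$.

\emph{Step 1: $\kappa$ is non-negative and non-decreasing.} The monotonicity is the log-concavity lemma of Baumgartner, Grosse and Martin~\cite{BGM}, whose consequences for radial moments are studied in Ref.~\cite{CMS}. We give a proof that allows a wall. The radial equation yields $\kappa'=\kappa^2-2\lambda\kappa/r+q$, and hence
\[
 G:=u^2\kappa'=u'^2+(q-\lambda^2/r^2)u^2,\qquad G'=2u^2(\lambda\kappa-Q)/r^2 .
\]
Suppose that $G<0$ on a maximal interval. There $\lambda\kappa-Q$ decreases, so $G'$ changes sign at most once, from $+$ to $-$. Thus $G$ is at least the smaller of its limits at the two ends. The limit is $0$ at an interior end and at $r=0$. It is $u'(\Rc)^2$ at a wall, and $0$ at infinity because $G$ is integrable there. This contradiction shows that $\kappa'\ge0$.

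Since $\av q=\av{p^2}>0$, we have $q>0$ near the origin. Then $(r^{2\lambda}\varphi')'=-qr^{2\lambda}\varphi$ gives $\kappa>0$ near the origin, and so everywhere.

It follows that $u'/u=\lambda/r-\kappa$ is strictly decreasing, so $u$ has a single maximum. Both $U$ and $\mathcal V$ are invariant under a change of length unit. We may therefore place the maximum at $r=1$ and take $u(1)=1$. Then $\kappa(1)=\lambda$, and log-concavity gives
\begin{equation}
 u(r)\le r^\lambda e^{\lambda(1-r)}.\label{eq:upper}
\end{equation}
Let $N_1,M_1$ be the integrals of $u^2$ and $r^2u^2$ over $r<1$, and $N_2,M_2$ those over $r>1$. Then
\[
 U=\frac{T\,(M_1+M_2)}{(N_1+N_2)^2},\qquad T=\int\Bigl[u'^2+\frac{l(l+1)}{r^2}u^2\Bigr]\dd r .
\]

\emph{Step 2: the inner region.} Let $k$ be the position of the first maximum of $s\,j_l(s)$, where $j_l$ is the spherical Bessel function. Thus $k=\pi/2$ for $l=0$, and $2.7<k<2.75$ for $l=1$. Put $B(r)=rj_l(kr)/j_l(k)$. The Wronskian $W=u'B-uB'$ vanishes at $0$ and at $1$, and $W'=(k^2-q)uB$ with $k^2-q$ non-decreasing. Hence $q(1)\le k^2$ and $W\le0$ on $(0,1)$. So $u/B$ decreases to $1$, and
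\[
 N_1\ge\int_0^1B^2\,\dd r=\tfrac12\bigl[1-l(l+1)/k^2\bigr].
\]
By \eqref{eq:upper}, $M_1\le(3e^2-21)/4$ for $l=0$ and $M_1\le(45e^4-2185)/1024$ for $l=1$.

\emph{Step 3: the kinetic energy.} After an integration by parts, the region $r<1$ contributes $\lambda+\int_0^1\kappa^2u^2\le\lambda+\lambda^2N_1$ to $T$. For $r>1$ we have $u'<0$ and $q\le k^2$, so
\[
 (u'^2+k^2u^2)'=2uu'\bigl[k^2-q+l(l+1)/r^2\bigr]\le0 .
\]
Thus $|u'|\le k\sqrt{1-u^2}$. With $u$ as the integration variable this gives
\begin{equation}
 \int_{r>1}u'^2\,\dd r\le\frac{\pi k}4,\qquad N_2\ge\frac{\pi}{4k}.\label{eq:outer}
\end{equation}
For $l=1$, Eq.~\eqref{eq:upper} bounds the outer centrifugal term by $13/16$. We have now shown that $N_1\ge\nu$, $M_1\le\mu$ and $T\le\lambda^2N_1+\tau$, where
\[
 (\nu,\mu,\tau)=(0.5,\ 0.292,\ 2.234)\quad(l=0),\qquad(\nu,\mu,\tau)=(0.36,\ 0.27,\ 5)\quad(l=1).
\]

\emph{Step 4: the tail.} Define
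\[
 I_j(x)=\int_1^\infty r^je^{-(r-1)/x}\,\dd r=\sum_{i=0}^j\frac{j!}{(j-i)!}\,x^{i+1},
\]
and choose $x$ with $I_{2\lambda}(x)=N_2$. By \eqref{eq:upper}, $x\le1/(2\lambda)$. Put $v=r^{2\lambda}e^{-(r-1)/x}$. The function $\ln(u^2/v)$ is concave and vanishes at $r=1$. So on $r>1$ the difference $u^2-v$ changes sign at most once, from $+$ to $-$. Its integral is zero, and therefore $M_2\le I_{2\lambda+2}(x)$.

The ratio $(\lambda^2N_1+\tau)/(N_1+N_2)^2$ decreases with $N_1$, because $\lambda^2N_2<3.3<2\tau$. Consequently
\begin{equation}
 U\le(\lambda^2\nu+\tau)\,\frac{\mu+I_{2\lambda+2}(x)}{[\nu+I_{2\lambda}(x)]^2}.\label{eq:Ux}
\end{equation}

\emph{Step 5: two polynomial inequalities.} For $l=0$,
\begin{multline*}
 1.81\,(0.5+I_2)^2-(0.292+I_4)\\
 =0.1605+0.81x+1.43x^2-1.14x^3-9.52x^4-9.52x^5+7.24x^6 .
\end{multline*}
After division by $x^3$ this is decreasing on $(0,\frac12]$. At $x=\frac12$ the polynomial equals $0.001125$, so it is positive throughout. Hence $U\le2.734\times1.81<4.95$.

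For $l=1$, Eq.~\eqref{eq:outer} gives $N_2>0.28>I_4(0.1)$, so $0.1<x\le\frac14$. In the following difference all coefficients of degree six or more are positive, and dropping them gives
\[
 1.9\,(0.36+I_4)^2-(0.27+I_6)\ge(0.36x-0.03)+x^2(1.37+1.6x-11.2x^2-54x^3).
\]
The first bracket is positive. The second is concave on $[0,\frac14]$ and positive at both ends. Hence $U\le6.44\times1.9<12.24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:over}]
Lemmas~\ref{lem:slopes} and \ref{lem:U} give $K_a>2-\frac52\ln2.2>0.028$ and $K_b>\frac83-\frac32\ln5.44>0.12$. Now apply Lemma~\ref{lem:crit}.
\end{proof}

\paragraph{The centre of the curve.}
The divergence $J_r$ is the mutual information between the position and the label $a$ or $b$. It cannot increase if only $s=|\cos\theta|$ is recorded, and the same holds for $J_p$. For an $s$--$p$ pair this variable has densities $1$ and $3s^2$ on $[0,1]$, in both spaces. The required integrals are
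\[
 \int_0^13s^2\ln(3s^2)\,\dd s=\ln3-\tfrac23,\qquad
 \int_0^1\tfrac{1+3s^2}2\ln\tfrac{1+3s^2}2\,\dd s=\ln2-1+\tfrac{2\pi}{9\sqrt3}.
\]
For \emph{every} $s$--$p$ pair in \emph{every} central potential we thus obtain
\begin{equation}
 \cS(\tfrac12)-\tfrac12[\ST(a)+\ST(b)]\ge\tfrac43+\ln\tfrac34-\tfrac{4\pi}{9\sqrt3}>0.2395 .\label{eq:centre}
\end{equation}
The field-free entropies of Ref.~\cite{Prasad} alone then give $\cS(\frac12)>7.02$ for the CHA at $\Rc=6$ and $\cS(\frac12)>7.06$ for the PISB. These exceed the larger parent values, $7.012$ and $7.030$.

\subsection{Static electric field}
A static field produces the real hybrids $\psi_\pm=\sqrt{1-w}\,a\pm\sqrt w\,b$.

\begin{theorem}\label{th:static}
Suppose that $E_a,E_b$ are separated from all other levels. As $F\to0$, each of the two corresponding real eigenstates of $H_0+Fz$ has entropies within $O(F)$ of those of some $\psi_\pm$. Moreover
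\begin{equation}
 0\le\cS(w)-\tfrac12[\ST(\psi_+)+\ST(\psi_-)]\le2\ln2 .\label{eq:static}
\end{equation}
If $a$ and $b$ have opposite parity and $0<w<1$, then $\Sp(\psi_\pm)=S[\gamma_w]$ and $\Sr(\psi_+)=\Sr(\psi_-)<S[\rho_w]$.
\end{theorem}
\begin{proof}
Let $\Pi$ project onto the complement of $a,b$. An eigenstate with energy $E$ satisfies $\Pi\psi=-F(H_0-E)^{-1}\Pi z\psi$. By \eqref{eq:form}, $\|\Pi\psi\|_*\le C|F|(1+\|\Pi\psi\|_*)$. So $\|\Pi\psi\|_*=O(F)$, and Lemma~\ref{lem:cont} gives the first claim.

The densities of $\psi_\pm$ average to $\rho_w$ and $\gamma_w$. The difference in \eqref{eq:static} is therefore a sum of two equal-weight Jensen--Shannon divergences, each in $[0,\ln2]$.

For opposite parities, one of $\hat a,\hat b$ is real and the other is imaginary, so $|\hat\psi_\pm|^2=\gamma_w$. The densities $|\psi_\pm|^2$ are distinct and are exchanged by $\mathbf r\to-\mathbf r$. Their entropies are thus equal, and strict concavity places them below $S[\rho_w]$.
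\end{proof}

\subsection{Time-dependent field}
Put $\psi_\vartheta=\sqrt{1-w}\,a+e^{i\vartheta}\sqrt w\,b$ and $\delta=\omega-\omega_0$.

\begin{theorem}\label{th:laser}
Consider an isolated $n$-photon resonance. For small $E_0>0$ and $|\delta|$, Eq.~\eqref{eq:floq} has two quasi-energies near $E_a$. For each branch there is a weight $w\in[0,1]$ such that the following hold, uniformly in $\delta$.
\begin{enumerate}
\item[(i)] $S[\bar\rho]=S[\rho_w]+O(E_0)$ and $S[\bar\gamma]=S[\gamma_w]+O(E_0)$. In particular, $\ST=\cS(w)+O(E_0)$.
\item[(ii)] If $n=1$ and $d=\av{a|z|b}\ne0$, the weights of the two branches are
\begin{equation}
 w=\tfrac12\Bigl(1\pm\frac{\delta}{\sqrt{\delta^2+E_0^2d^2}}\Bigr)+O(E_0).\label{eq:w}
\end{equation}
\item[(iii)] Let $\psi(t)$ solve the untruncated equation $i\dot\psi=H(t)\psi$ with $\psi(0)=\Psi(0)/\|\Psi(0)\|$. For $|t|\le E_0^{-(L-n)/3}$, its instantaneous entropies are within $O(E_0)$ of those of $\psi_\vartheta$, with $\vartheta=\vartheta_0-n\omega t$ for a constant $\vartheta_0$.
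\item[(iv)] The mean of $\ST(\psi(t))$ over any period in this time range is $\cS(w)-C_r-C_p+O(E_0)$, where
\begin{equation}
 C_r=\int\rho_w\,[2\eta+\ln(1-\eta)],\qquad\eta=\frac{\min\{(1-w)\rho_a,\,w\rho_b\}}{\rho_w},\label{eq:C}
\end{equation}
and $C_p$ is defined likewise. Both lie in $[0,1-\ln2]$, and $C_r>0$ for $0<w<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) At $E_0=\delta=0$ the system \eqref{eq:floq} has the isolated double eigenvalue $E_a$. By \eqref{eq:form} the perturbation is relatively bounded, so exactly two eigenvalues, counted with multiplicity, stay near $E_a$~\cite{Kato}. Write $\phi_0=c_aa+\chi_0$ and $\phi_n=c_bb+\chi_n$, with $\chi_0\perp a$ and $\chi_n\perp b$. Put $\chi_m=\phi_m$ otherwise. By isolation, $H_0-m\omega-\varepsilon$ has a uniformly bounded inverse on the subspace containing $\chi_m$. Together with \eqref{eq:form} this gives
\begin{equation}
 \|\chi_m\|_*\le CE_0\bigl(\|\phi_{m-1}\|_*+\|\phi_{m+1}\|_*\bigr).\label{eq:rec}
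\end{equation}
Taking the maximum over $m$ shows that $\|\chi_m\|_*=O(E_0)$. Hence $|c_a|^2+|c_b|^2=1+O(E_0^2)$. Set $w=|c_b|^2/(|c_a|^2+|c_b|^2)$. The parents occupy \emph{different} harmonics, so the normalized leading term has densities $\rho_w$ and $\gamma_w$. Lemma~\ref{lem:cont}, applied to the vector $(\phi_m)$, proves (i).

(ii) Projecting \eqref{eq:floq} on $a$ and $b$ gives
\[
 \begin{pmatrix}0&E_0d/2\\E_0d/2&-\delta\end{pmatrix}\binom{c_a}{c_b}=(\varepsilon-E_a)\binom{c_a}{c_b}+O(E_0^2).
\]
The eigenvalues of this matrix differ by at least $E_0|d|$. Hence $(c_a,c_b)$ is within $O(E_0)$ of one of its eigenvectors. The two branches are orthogonal and so select different eigenvectors, whose weights are given by \eqref{eq:w}.

(iii) Let $y_j$ be the largest $\|\phi_m\|_*$ with $m$ at distance at least $j$ from $[0,n]$. Equation~\eqref{eq:rec} gives $y_j\le CE_0y_{j-1}$ for $j\ge1$, so $\|\phi_{\pm L}\|_*=O(E_0^{L-n})$. Thus $\Psi$ solves the full equation up to a residual of norm $O(E_0^{L-n+1})$. By Duhamel's formula,
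\[
 \bigl\|\psi(t)-\Psi(t)/\|\Psi(0)\|\bigr\|\le CE_0^{L-n+1}|t| .
\]
Along the exact solution,
\[
 |\dd\av{H(t)}/\dd t|\le E_0\omega|\av z|\le CE_0(\av{H(t)}+C)^{1/2},
\]
so $\|\psi(t)\|_*\le C(1+E_0|t|)$. By Lemma~\ref{lem:cont}, the entropies of $\psi(t)$ and $\Psi(t)/\|\Psi(0)\|$ differ by at most $C(1+E_0|t|)^2E_0^{L-n+1}|t|$. This is $O(E_0)$ in the stated range. By the proof of (i), $\Psi(t)$ is within $O(E_0)$ of $\psi_\vartheta$ in $\|\cdot\|_*$, up to an overall phase. A second use of Lemma~\ref{lem:cont} proves (iii).

(iv) At a given point let $A\ge B$ be the larger and the smaller of $(1-w)\rho_a$ and $w\rho_b$, and put $x=\sqrt{B/A}$. After a shift of $\vartheta$ the density is $A|1+xe^{i\vartheta}|^2$. The expansion
\[
 \ln|1+xe^{i\vartheta}|^2=2\sum_{j\ge1}(-1)^{j+1}\frac{x^j}{j}\cos j\vartheta
\]
shows that the $\vartheta$-average of $\rho\ln\rho$ is $(A+B)\ln A+2B$. Subtracting $(A+B)\ln(A+B)$ gives the integrand of \eqref{eq:C}. On $0\le\eta\le\frac12$ the function $2\eta+\ln(1-\eta)$ increases from $0$ to $1-\ln2$. Finally, $ab\ne0$ almost everywhere in the cavity, so $C_r>0$ for $0<w<1$.
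\end{proof}

By \eqref{eq:w}, each branch of a dipole-allowed resonance approaches every weight in $(0,1)$ as the frequency is scanned and $E_0\to0$. For $1s$--$2p$ we have $d\ne0$, since both radial functions are positive. Theorems~\ref{th:over} and \ref{th:laser} therefore combine as follows.

\begin{corollary}\label{cor}
Let $V\in\mathcal V$ and let the $1s$--$2p$ resonance be isolated. As $E_0\to0$, the maximum of $\ST$ along each Floquet branch tends to $\max_w\cS(w)$, which strictly exceeds both $\ST(1s)$ and $\ST(2p)$. For the CHA this holds at all but countably many radii.
\end{corollary}

\paragraph{The role of coherence.}
The interference term invoked in Ref.~\cite{Prasad} oscillates at the laser frequency and drops out of the cycle average. The excess entropy is $J_r+J_p$, and a statistical mixture of $1s$ and $2p$ atoms has the same excess. The overshoot therefore cannot serve as a witness of coherence. When the interference term is kept, it lowers the mean entropy by $C_r+C_p$.

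\paragraph{Comparison with the computed branches.}
Theorem~\ref{th:laser} predicts that the two branches agree at resonance up to $O(E_0)$, and that the peak height has a limit as $E_0\to0$. The reported resonance values $7.283$ and $7.312$, and the weak amplitude dependence of the reported peak, are consistent with this.

The exchange of $\Sr$ is described as monotonic in Ref.~\cite{Prasad}, but the limiting curve is not. At $\Rc=6$ the $2p$ radial function is exactly $r(1-r/6)e^{-r/3}$, with squared norm $(3/2)^5(9-437e^{-4})$ and maximum at $r=6-3\sqrt2$. After normalization, $R_b^2<0.064$. Hence
\[
 -\int\rho_a\ln\rho_b>2-\ln3+\ln(4\pi/0.064)>6.18,
\]
well above the tabulated $\Sr(2p)=5.643$. So $S[\rho_w]$ has negative slope at $w=1$ and approaches the $2p$ value from above.

\subsection{A cage potential without overshoot}
Cage confinement is one of the extensions proposed in Ref.~\cite{Prasad}. It violates \eqref{eq:class}, and it can remove the overshoot entirely.

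\begin{theorem}\label{th:cage}
There is a smooth confining potential, consisting of a central well and a concentric shell, for which the $1s$--$2p$ curve $\cS$ is strictly increasing.
\end{theorem}
\begin{proof}
Let $\Lambda$ be large. Below, $c$ and $C$ are positive constants independent of $\Lambda$. On $\mathbb R^5$, add to $e^{-|\mathbf x|^2/2}$ the average of $\Lambda^2e^{-|\mathbf x-\mathbf y|^2/2}$ over $|\mathbf y|=\Lambda$. The result and its Fourier transform are
\[
 \varphi(r)=e^{-r^2/2}\bigl[1+\Lambda^2e^{-\Lambda^2/2}g(\Lambda r)\bigr],\qquad
 \hat\varphi(p)=e^{-p^2/2}f(p),\qquad f(p)=1+\Lambda^2g(i\Lambda p),
\]
where $g(s)=3(s\cosh s-\sinh s)/s^3$. For real $p$ we have $|f(p)|\le1+C/p^2$.

Put $V=\nabla^2\varphi/(2\varphi)$, with the five-dimensional Laplacian. Then $2V+5$ is a weighted mean of $|\mathbf x-\mathbf y|^2$ over the centres of the Gaussians. So $V\ge-\frac52$, and $V$ grows quadratically. It has wells at $r=0$ and near $r=\Lambda$. The positive function $u_b\propto r^2\varphi$ solves the $l=1$ radial equation at energy zero, so it is the $2p$ state. We take $u_a$ and $u_b$ normalized.

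\emph{The entropy of $b$ diverges.} For $s\ge0$, $g(s)$ is comparable to $e^s/(1+s)^2$. Hence $r^2\varphi$ is comparable to
\[
 r^2e^{-r^2/2}+\Bigl(\frac{\Lambda r}{1+\Lambda r}\Bigr)^2e^{-(r-\Lambda)^2/2}.
\]
It follows that $\rho_b=\mathcal Nz^2\varphi^2$ and $\gamma_b=\mathcal Np_z^2\hat\varphi^2$ with $c\le\mathcal N\le C$. Each of the regions $r<1$ and $|r-\Lambda|<1$ has probability at least $c$. Also $\rho_b\le C$ everywhere and $\rho_b\le C/\Lambda^2$ on the shell, so $\Sr(b)\ge c\ln\Lambda-C$. From $\gamma_b\le C/p^2$ we get
\[
 \Sp(b)\ge-C-C\int_{p<1}p^{-2}\ln(p^{-2})\,\dd^3p,
\]
which is finite and independent of $\Lambda$. Thus $\ST(b)\to\infty$.

\emph{The state $a$ stays localized.} The radial Hamiltonians for $l=1$ and $l=0$ differ by $1/r^2$. The trial function $u_b$ gives $E_a\le-\av{r^{-2}}_b\le-c$. The trial function $ru_a$ in the non-negative $l=1$ Hamiltonian gives $|E_a|\av{r^2}_a\le\frac32$, which is the Bertlmann--Martin bound~\cite{BM}. Since $q=2(E_a-V)\le5$,
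\[
 \int u_a'^2=\av q_a\le5,\qquad\int r^2u_a'^2=1+\av{qr^2}_a\le C .
\]
By Cauchy--Schwarz, $u_a$ and $u_a'$ are bounded in $L^1$. Hence $|u_a|\le C$, and the sine transform obeys $\tilde u_a(p)^2\le C/(1+p^2)$.

\emph{The cross entropies stay bounded.} We have
\[
 -\ln\rho_b\le C+r^2-\ln z^2,\qquad-\ln\gamma_b\le C+p^2-\ln p_z^2+2\ln_-|f|,
\]
where $\ln_-x=\max\{-\ln x,0\}$. The estimates on $a$ bound from above the mean of every term but the last. The function $e^{i\Lambda p}f(p)$ is bounded and analytic in the upper half-plane, so the Poisson--Jensen inequality gives
\[
 \frac1\pi\int_{\mathbb R}\frac{\ln|f(p)|}{1+p^2}\,\dd p\ge\ln\bigl(e^{-\Lambda}[1+\Lambda^2g(\Lambda)]\bigr)\ge-C .
\]
The positive part of $\ln|f|$ is at most the integrable function $\ln(1+C/p^2)$. Hence $\int\tilde u_a^2\ln_-|f|\,\dd p\le C$.

By \eqref{eq:K}, $K_b\to-\infty$ as $\Lambda\to\infty$. Lemma~\ref{lem:crit} completes the proof.
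\end{proof}

\section{Static versus time-dependent fields}
\label{sec:comp}
Table~\ref{tab} collects the weak-field results for parents of opposite parity. At equal weight $w$ the three cases have the same populations and differ only in the relative phase. The entropy is largest when that phase is averaged out of the density. For parents of equal parity the two static hybrids need not have the same entropy, and Eq.~\eqref{eq:static} bounds their mean. The $3p/4f$ pair of Ref.~\cite{Prasad}, with reported values $8.479$ and $7.647$, is of this kind.

\begin{table}[h]
\centering
\caption{Weak-field entropies for parents of opposite parity and $0<w<1$.}
\label{tab}
\small
\begin{tabular}{llll}
\toprule
 & $\Sr$ & $\Sp$ & $\ST$\\
\midrule
Laser, entropy of the averaged density & $S[\rho_w]$ & $S[\gamma_w]$ & $\cS(w)$\\
Laser, average of the entropy & $S[\rho_w]-C_r$ & $S[\gamma_w]-C_p$ & $<\cS(w)$\\
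Static field & $<S[\rho_w]$ & $S[\gamma_w]$ & $<\cS(w)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusions and outlook}
\label{sec:concl}
In a weak laser field, the entropic exchange at an isolated resonance follows the concave curve \eqref{eq:curve}, which depends only on the two field-free states. Its $1s$--$2p$ overshoot, previously seen at one radius, holds at every radius and for every potential in $\mathcal V$, and it can fail in a cage. It is caused by the mixing of populations, and coherence reduces it.

The results have three limits. The constants in the $O(E_0)$ and $O(F)$ errors have not been evaluated, so the theorems do not certify a prescribed finite amplitude. Theorem~\ref{th:over} does not place the maximum at zero detuning, and its numerical constants are not optimal. For pairs other than $1s$--$2p$ we have the exact criterion \eqref{eq:K}, but have not determined when it is met. A natural next question is whether every dipole-allowed pair of the CHA overshoots.

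\end{document}
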